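# Exact Frequency Noise Subtraction in the Back-Linked Fabry–Perot Interferometer with Nonlinear and Time-Varying Cavity Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The back-linked Fabry–Perot interferometer (BLFPI) needs an offline subtraction that reduces laser frequency noise by a factor of $10^4$. Existing subtractions invert a linear, constant model of each cavity. They therefore leave residuals from parameter variations and from the nonlinearity of the error signal, both of which were identified in the tabletop demonstration that reached a factor of 188. This paper derives a subtraction in which both residuals vanish identically. Three weak probe tones give the round-trip phase of a cavity in closed form. The finesse, optical gain, laser power and mode matching need not be known, and they may vary faster than the storage time. A second step brings the sensing noise, to first order, down to that of the ordinary Pound–Drever–Hall readout. With $2M+1$ tones the cancellation extends to $M$ spatial modes. We also derive the remaining tolerances on the electronics and ranging. The work is analytical, and no experiment or simulation is reported.

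## I. INTRODUCTION

Terrestrial interferometers observe gravitational waves above about 10 Hz, while pulsar timing arrays probe the nanohertz band. The decihertz band between them holds intermediate-mass black hole binaries and possibly a primordial background. DECIGO and B-DECIGO aim to observe it with Fabry–Perot cavities formed between spacecraft [1].

The BLFPI was proposed as a way to operate such cavities without precise control of their lengths [2]. Each laser is locked to its own cavity by the Pound–Drever–Hall (PDH) method [3], and a back-link records the beatnote between the two lasers on a spacecraft. The noises of these lasers are independent and must be removed offline. The proposal asks this step for a reduction ratio of $10^4$.

Sugimoto *et al.* demonstrated the subtraction on a tabletop and reached $188\pm29$ [4]. They attributed the limit at that point to temporal variation of the optical gain, and found that PDH nonlinearity could explain residuals at the harmonics. More recently, Okuma *et al.* showed in simulation that the null channel of the constellation can calibrate the cavity responses well enough for the design sensitivity [5]. Their model includes the modulation sidebands and a higher-order spatial mode. It is linear, however, and the responses are held constant for 1000 s. Time variation is left there as an open problem.

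Several ideas from other settings are close to ours. LIGO follows slow changes of gain and cavity pole with calibration lines, within a linear response model [6]. Three frequency points locate the pole of a static resonator [7], and three phase-locked tones can track a mechanical resonator [8]. A combination of three optical phases removes modulation errors from a cavity readout [9]. Accelerator cavities are identified in real time by fitting their dynamical equation [10]. Fitting a rational response through equations linear in its coefficients is classical [11].

This paper shows that a fit of the last kind can be made exact, instant by instant, for a cavity whose detuning, loss, readout gain and readout offset all depend on time. To our knowledge, this gives the first BLFPI subtraction that cancels laser noise to all orders in the detuning with unknown, time-varying cavity parameters.

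The paper is organized as follows. Section II reduces the subtraction to the measurement of one phase per arm. Section III describes the readout. Section IV derives the results. Section V discusses the remaining limits and the implications for space antennas, and Sec. VI concludes.

## II. FREQUENCY NOISE SUBTRACTION

Label the arms $j=A,B$. Let $\phi_j(t)$ be the total optical phase of laser $j$ at its input mirror, including the action of the servo. As in Refs. [2,4], the back-link is taken to supply $\phi_{AB}=\phi_A-\phi_B$.

The round-trip time is $\tau_j(t)+\delta\tau_j(t)$. Here $\tau_j$ is smooth and known from ranging, while $\delta\tau_j$ contains gravitational waves and displacement noise. As usual, $\delta\tau_j$ is kept only where it multiplies the optical frequency $\nu_j$. Define the delay $(D_jx)(t)=x(t-\tau_j(t))$. Up to a constant, the round-trip phase is

$$
\theta_j=(D_j-1)\phi_j-s_j,\qquad s_j=2\pi\nu_j\,\delta\tau_j . \tag{1}
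$$

Suppose that $\theta_A$ and $\theta_B$ are known. Following time-delay interferometry [12], we form

$$
X=(D_B-1)\theta_A-(D_A-1)\theta_B-(D_A-1)(D_B-1)\phi_{AB}. \tag{2}
$$

Substitution of Eq. (1) gives

$$
X=-(D_B-1)s_A+(D_A-1)s_B+(D_BD_A-D_AD_B)\phi_A . \tag{3}
$$

No property of the servo has been used. For constant arms, equal or not, the last term is zero and only the length signals remain.

For drifting arms, the last term is $(\dot\tau_A\tau_B-\dot\tau_B\tau_A)\dot\phi_A$ to leading order. At a frequency $f\ll1/\tau_j$, its ratio to the unsubtracted noise is $|\dot\tau_A/\tau_A-\dot\tau_B/\tau_B|/(2\pi f)$. This is $7\times10^{-13}$ at 0.1 Hz for the 100 km arms and the drifts of $30$ and $-15$ nm/s in Ref. [13].

The subtraction is therefore as good as the measurement of $\theta_j$. Existing schemes amount to dividing the PDH signal $y$ by an estimated transfer function. For a slowly varying detuning $\delta\nu$, one has $y\simeq a\,\delta\nu/[1+(\delta\nu/f_c)^2]$, where $a$ is the optical gain and $f_c$ the cavity pole. Even a perfect calibration of the mean response then leaves the fractional residual

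$$
\frac{\delta a(t)}{a}-\left(\frac{\delta\nu(t)}{f_c}\right)^2 . \tag{4}
$$

In Ref. [4] these terms were estimated at $8.1\times10^{-3}$ and $4.5\times10^{-3}$. Our aim is to remove both. From here on we treat one arm and drop the index $j$.

## III. READOUT SETUP

The input light contains the carrier $k=0$, the PDH sidebands $k=\pm$, and three weak probes $p=1,2,3$. The probes are frequency-shifted copies of the same laser in the same spatial mode. We write the field of line $k$ as $E_k=m_k(t)E_0$, where $E_0=|E_0|e^{i\phi}$.

One photodetector receives the reflected light, and a second monitors the input. The beats on the monitor give the ratios $m_k$. We make three assumptions.

1. The optics are linear and one spatial mode resonates. Light outside that mode is reflected in the same way for all lines. Section IV C allows more modes.
2. The lines are far enough apart for their beats to be demodulated separately, and the channels share a common gain.
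3. The round-trip time $\tau(t)$ is known.

Errors in the last two are treated in Sec. V.

Let $r_i,t_i$ be the amplitude coefficients of the input mirror, $R(t)$ the round-trip amplitude reflectivity, and $\mu(t)>0$ the amplitude mode matching. The intracavity field obeys the standard equation [2,13]

$$
U_k=t_i\mu E_k+R\,DU_k .
$$

With $u_k=U_k/(t_i\mu E_k)$, this becomes

$$
u_k=1+\Lambda z_k\,Du_k,\qquad \Lambda=\Gamma e^{i\theta}, \tag{5}
$$

where

$$
\Gamma=R\,\frac{D(t_i\mu|E_0|)}{t_i\mu|E_0|},\qquad z_k=\frac{Dm_k}{m_k}.
$$

The unknown $\Lambda(t)$ is common to all lines. The factors $z_k$ are known, and equal $e^{-i\Omega_k\tau}$ for a steady line at angular frequency offset $\Omega_k$. In particular $z_0=1$, and phase modulation gives $z_-=\bar z_+$.

Put $v_k=u_k-1$ and $\kappa=t_i^2/r_i^2$. The reflected field in the cavity mode is $-r_i\mu E_k(1-\kappa v_k)$. The reflected beat of lines $k$ and $l$, divided by its input value, is therefore

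$$
W_{kl}=C_0-C_1(v_k+\bar v_l)+C_2\,v_k\bar v_l,\qquad C_2=\kappa C_1 . \tag{6}
$$

The coefficients are real, unknown functions of time. The mismatched light contributes only to $C_0$, and $C_1>0$ contains the mode matching and the detector gain.

The normalized PDH signal is

$$
y=\tfrac12\,\mathrm{Im}\,(W_{0+}+W_{0-}). \tag{7}
$$

Higher-order sidebands would add known terms of the same form. The new signals are the beats of the probes with the upper sideband,

$$
w_p\equiv W_{p+}=O+g\,u_p,\qquad g=-C_1+C_2\bar v_+ . \tag{8}
$$

The offset $O$ collects the terms independent of $p$. We treat $O(t)$ and $g(t)\ne0$ as arbitrary complex functions. In particular, they may depend on the laser noise.

A convenient choice puts the probes near three different longitudinal resonances, with detunings $-f_c$, $0$ and $+f_c$:

$$
(z_1,z_2,z_3)=(e^{i\psi},1,e^{-i\psi}),\qquad 2\sqrt R\,\sin\frac\psi2=1-R . \tag{9}
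$$

Here $R$ is a nominal value and $f_c=\psi/(2\pi\tau)$. It fixes the design and need not be accurate.

## IV. DERIVATION OF SUBTRACTION

### A. Exact round-trip phase

**Result 1.** *At each time, solve the three linear equations*

$$
w_p=\alpha+z_p\,(\beta\,Dw_p-\gamma),\qquad p=1,2,3, \tag{10}
$$

*for $\alpha,\beta,\gamma$. If the system is nonsingular at $t$ and one round trip before and after $t$, then*

$$
O=D^{-1}\frac{\gamma}{\beta},\qquad g=\alpha-O,\qquad \Lambda=\beta\,\frac{Dg}{g}. \tag{11}
$$

*Thus $\theta=\arg\Lambda$ follows exactly from the probe signals at four consecutive round trips, for any functions $\Gamma(t)$, $\theta(t)$, $O(t)$ and $g(t)$.*

To prove this, insert Eq. (5) into Eq. (8) and use $Du_p=(Dw_p-DO)/Dg$:

$$
w_p=O+g+\frac{\Lambda g}{Dg}\,z_p\,(Dw_p-DO).
$$

This is Eq. (10) with

$$
\alpha=O+g,\qquad \beta=\frac{\Lambda g}{Dg},\qquad \gamma=\beta\,DO .
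$$

None of these depends on $p$, so they are the unique solution. Solving for $O$, $g$ and $\Lambda$ gives Eq. (11), in which $D^{-1}$ advances by one round trip. ∎

Nothing has been expanded or assumed to be slow. Using these phases in Eq. (2) gives Eq. (3), with neither term of Eq. (4).

Two probes would not suffice under the same freedom in $O$ and $g$. Any trial $\Lambda$ with $u_1\ne u_2$ reproduces their data if one chooses $g=(w_1-w_2)/(u_1-u_2)$ and $O=w_1-gu_1$.

We next give an explicit range in which the system is nonsingular.

**Operating range.** *Take the probes of Eq. (9) with $R\ge0.7$, and antiresonant sidebands, $z_\pm=-1$. Suppose that*

$$
|\Lambda(t)-R|\le(1-R)/5\quad\text{for all }t. \tag{12}
$$

*Then the system (10) is always nonsingular, and $g$, $u_3-u_1$ and $v_0-v_+$ never vanish.*

Since $\sup|\Lambda|<1$, Eq. (5) has a unique bounded solution. Put $u_k^0=1/(1-Rz_k)$ and $\delta u_k=u_k-u_k^0$. Then

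$$
\delta u_k=Rz_k\,D\delta u_k+(\Lambda-R)z_k\,Du_k .
$$

Taking suprema gives $\sup|\delta u_k|\le(|u_k^0|+\sup|\delta u_k|)/5$, so that

$$
|\delta u_k|\le|u_k^0|/4 . \tag{13}
$$

By Eq. (6), $g=-C_1(1-\kappa\bar v_+)$. Equation (13) gives $\mathrm{Re}\,v_+\le(1/4-R)/(1+R)<0$, and hence $g\neq0$.

The weights $(c_1,c_2,c_3)=(e^{-i\psi/2},\,-2\cos\frac\psi2,\,e^{i\psi/2})$ satisfy $\sum c_p=\sum c_pz_p=0$. The determinant of Eq. (10) is therefore a nonzero multiple of

$$
\Delta=\sum_p c_pz_p\,Du_p .
$$

Equation (9) gives $|1-Re^{\pm i\psi}|^2=2(1-R)^2$, so the unperturbed value of $\Delta$ is $-\cos(\psi/2)/(1-R)$. For $R\ge0.7$ we have $\cos(\psi/2)>0.98$, and Eq. (13) yields

$$
(1-R)|\Delta|\ge\cos\frac\psi2-\frac14\left(\sqrt2+2\cos\frac\psi2\right)>0.13 .
$$

Similarly, $(1-R)|u_3-u_1|\ge\sqrt R\cos(\psi/2)-\sqrt2/4>0$ and $(1-R^2)|v_0-v_+|\ge2R-1/2>0$. ∎

At constant $\Gamma=R$, condition (12) allows detunings up to about $f_c/5$ with any time dependence. This is 3 kHz for the excited cavity of Ref. [4], whose excursions stayed within 2 kHz. The condition is sufficient but not necessary. For a constant cavity the system is nonsingular at every detuning, as shown in Sec. IV C.

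### B. Recovering the PDH sensitivity

Weak probes have more shot noise than the carrier. We now remove this penalty while keeping the cancellation exact.

Result 1 gives $\Lambda$ and $g$, and Eq. (5) then gives $v_0$ and $v_\pm$. By Eq. (6), the beats of the probes with the carrier supply

$$
g_0\equiv g\,\frac{W_{30}-W_{10}}{w_3-w_1}=-C_1+C_2\bar v_0 .
$$

Together with Eq. (8), this determines the real parameters:

$$
\Gamma=|\Lambda|,\qquad C_2=\mathrm{Re}\,\frac{g_0-g}{\bar v_0-\bar v_+},\qquad C_1=\mathrm{Re}\,(C_2\bar v_+-g). \tag{14}
$$

The denominators are nonzero in the range (12). Taking real parts changes nothing for noiseless data.

For a trial phase $\vartheta(t)$, solve Eq. (5) with $\Lambda=\Gamma e^{i\vartheta}$ and form the predicted PDH signal

$$
\mathcal F[\vartheta]=\tfrac12\,\mathrm{Im}\sum_{\pm}\left[-C_1(v_0+\bar v_\pm)+C_2\,v_0\bar v_\pm\right]. \tag{15}
$$

Let $S(f)$ be the true linear response of $y$ to $\theta$, and let $S_{\rm est}$ be a rough, stably invertible model of it. Starting from $\theta^{(0)}=\arg\Lambda$, iterate

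$$
\theta^{(n+1)}=\theta^{(n)}+S_{\rm est}^{-1}\left(y-\mathcal F[\theta^{(n)}]\right). \tag{16}
$$

**Result 2.** *Without sensing noise, $\theta^{(n)}=\theta$ for every $n$ and every $S_{\rm est}$. With sensing noise, to first order about resonance,*

$$
\delta\theta^{(n)}=\mathcal E^n\,\delta\theta^{(0)}+(1-\mathcal E^n)\frac{n_y}{S},\qquad \mathcal E=1-\frac{S}{S_{\rm est}}, \tag{17}
$$

*where $n_y$ is the PDH sensing noise. Wherever $|\mathcal E|<1$, the noise converges to $n_y/S$, that of a perfectly calibrated linear subtraction.*

For noiseless data, Eq. (14) is exact, so $\mathcal F[\theta]=y$. The starting value $\theta^{(0)}=\theta$ is then a fixed point of Eq. (16).

For the second claim, set $\vartheta=0$. Then $\Lambda$ is real, $v_0$ is real and $v_-=\bar v_+$. The two terms in Eq. (15) are complex conjugates, and hence

$$
\mathcal F[0]=0\quad\text{for all real }\Gamma(t),\ C_1(t),\ C_2(t).
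$$

Errors in these parameters consequently have no first-order effect. Linearizing Eq. (16) leaves $\delta\theta^{(n+1)}=\mathcal E\,\delta\theta^{(n)}+n_y/S_{\rm est}$, whose solution is Eq. (17). ∎

An error in $S_{\rm est}$ thus affects only the rate of convergence. It leaves no laser noise.

### C. Higher-order spatial modes

Now let $M$ modes circulate, with arbitrary time-dependent mixing. After removing the factor $m_pe^{i\phi}$, their amplitudes $\mathbf U_p\in\mathbb C^M$ and the readout obey

$$
\mathbf U_p=\mathbf b+z_pe^{i\theta}\,\mathbf R\,D\mathbf U_p,\qquad w_p=O+\mathbf q^T\mathbf U_p . \tag{18}
$$

The coupling vector $\mathbf b(t)$ is bounded and the round-trip matrix satisfies $\sup\|\mathbf R(t)\|<1$. Neither depends on the laser phase. The functions $O(t)$ and $\mathbf q(t)$ are arbitrary. We use $2M+1$ probes with distinct, constant $z_p$ on the unit circle.

Iterating Eq. (18) gives $w_p=w(z_p)$, where $w(z)=\sum_{n\ge0}e_nz^n$. For $n\ge1$,

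$$
e_n=\mathbf q^T(e^{i\theta}\mathbf RD)^n\,\mathbf b \tag{19}
$$

is the echo that has made $n$ round trips.

**Result 3.** *Suppose that the $2M+1$ linear equations*

$$
w_p=\sum_{l=0}^M\alpha_lz_p^l+\sum_{l=1}^M\beta_lz_p^l\,D^lw_p \tag{20}
$$

*are nonsingular at all times. Then they determine every $e_n$ exactly. For $n\geq1$ and nonzero echoes, put $Q_n=D^{-n}(e_{n+1}/e_n)$.*

*(i) If the probes are read against a local oscillator that bypasses the cavity, then $\arg Q_n$ equals $\theta$ plus a term independent of the laser phase.*

*(ii) For any reference, including the PDH sideband, suppose that $\mathbf R$ is diagonal with $|R_m|\le\xi|R_0|$ for all $m\ne0$ and some $\xi<1$. Suppose also that $\mathbf q$ is bounded and that $b_0,q_0$ are bounded away from zero. Then $Q_n=e^{i\theta}R_0(Db_0/b_0)\,[1+\mathcal O(\xi^n)]$, which is the $\Lambda$ of the fundamental mode in the limit.*

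Iterate Eq. (18) back to the time $M+1$ round trips earlier. For $0\le l\le M$, this expresses $z^lD^lw(z)$ as a polynomial of degree at most $M$ plus a term $z^{M+1}\mathbf d_l^TD^{M+1}\mathbf U(z)$. The vectors $\mathbf d_l\in\mathbb C^M$ do not depend on $z$.

If $\mathbf d_1,\dots,\mathbf d_M$ were dependent, the columns of Eq. (20) would be dependent too. They therefore form a basis, and $\mathbf d_0=\sum_l\beta_l\mathbf d_l$ for some $\beta_l$. With these coefficients, Eq. (20) holds identically in $z$, and by uniqueness they are the ones found from the data. Comparing powers of $z$ gives

$$
e_n=\alpha_n+\sum_{l=1}^{\min(n,M)}\beta_l\,D^le_{n-l},
$$

with $\alpha_n=0$ for $n>M$. This determines all the echoes.

Equation (19) now gives

$$
Q_n=e^{i\theta}\,\frac{\mathbf a_n^T\mathbf R\,D\mathbf b}{\mathbf a_n^T\mathbf b},\qquad
\mathbf a_n^T=D^{-n}\!\left[\mathbf q^T\mathbf R\,(D\mathbf R)\cdots(D^{n-1}\mathbf R)\right].
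$$

In case (i), the laser phase enters $\mathbf q$ only through a scalar factor, which cancels. In case (ii), the higher-order components of $\mathbf a_n$ are smaller than the fundamental one by $\mathcal O(\xi^n)$. ∎

The nonsingularity condition holds for any constant cavity in which $M$ distinct poles appear in the readout. In that case $w=N/P$, with $N$ and $P$ coprime, $\deg N\le\deg P=M$ and $P(0)=1$. A null vector of Eq. (20) would give polynomials $A,B$ of degree at most $M$, with $B(0)=0$, such that $AP+BN$ vanishes at $2M+1$ points. This polynomial has degree at most $2M$ and so is zero. Then $P$ divides $B$, and $B(0)=0$ forces $B=A=0$. By continuity, the system stays nonsingular under sufficiently small variations of any speed.

The two-mode cavity of Ref. [5] thus requires five probes. We do not claim the noise recovery of Result 2 for $M>1$, because a freely fluctuating higher-order mode also shifts the PDH offset. The extra term in case (i) is a mode-coupling noise, which we do not estimate.

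## V. DISCUSSION

### A. Limiting factors in subtraction

We return to one mode and examine the converged output of Eq. (16). The estimates below are to first order in the errors and to leading order in $1-R$.

For numerical values we use the design of Refs. [2,13]: 100 km arms, $\lambda=515$ nm, mirror mass $m_t=30$ kg and amplitude reflectivities of 0.9615. This gives $1-R=0.0755$ and $f_c\simeq19$ Hz. We assume 50 mW in each PDH sideband, $P_{\rm det}=100$ mW on the detector, and $P_p=1$ mW in each probe.

**Electronics and ranging**

Let $x$ be the detuning in units of $f_c$. The static probe response and the linear PDH response are

$$
w(x)=O-\frac{H}{\rho+ix},\qquad S(f)\propto\frac{H}{\rho\,(\rho+if/f_c)},
$$

with true values $H=C_1/(1-R)$ and $\rho=1$. Constant reading errors $\delta w_p$ at $x=-1,0,1$ shift the fitted parameters. Differentiating $w(x)$ and eliminating $\delta O$ gives

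$$
\sigma_0\equiv\mathrm{Re}\left(\frac{\delta H}{H}-2\delta\rho\right)=\frac{\mathrm{Re}\,(\delta w_1+\delta w_3-2\delta w_2)}{H},
$$

$$
\sigma_\infty\equiv\mathrm{Re}\left(\frac{\delta H}{H}-\delta\rho\right)=\frac{\mathrm{Im}\,(\delta w_3-\delta w_1)}{H}.
$$

Only these real parts enter Eq. (14). The fractional error of the response is then

$$
\frac{\delta S}{S}=\frac{\sigma_0+i\sigma_\infty f/f_c}{1+if/f_c},\qquad
\left|\frac{\delta S}{S}\right|\le\max(|\sigma_0|,|\sigma_\infty|). \tag{21}
$$

Three errors contribute.

- At critical coupling, $w_2=0$ and $|w_{1,3}|=H/\sqrt2$. Gain mismatches of at most $\epsilon_G$ among the probe channels give $|\sigma_0|,|\sigma_\infty|\le\sqrt2\,\epsilon_G$.
- Errors $\delta x_p$ in the probe detunings give $\sigma_\infty=0$ and $\sigma_0=\epsilon_s\equiv(\delta x_3-\delta x_1)/2$.
- A gain error $\epsilon_y$ of the PDH channel relative to the probes adds directly.

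Hence

$$
\frac1{\text{reduction ratio}}\le|\epsilon_y|+|\epsilon_s|+\sqrt2\,\epsilon_G . \tag{22}
$$

If each error is $2\times10^{-5}$, the right side is $6.8\times10^{-5}$. The variation of the cavity parameters does not appear.

All three errors can be measured in lock, from identities that hold however the cavity varies. Probes with equal $z_p$ have equal $w_p$, which tests $\epsilon_G$. With antiresonant sidebands and $z_2=1$, one has $y=\mathrm{Im}\,w_2$ identically. Under an excitation, the slope of this relation tests $\epsilon_y$. Its offset measures $\Omega_2\tau$, as in double-modulation measurements of the free spectral range [14].

For example, place the probes 15 MHz from the carrier, with the outer two 300 kHz apart. A ranging error then gives $\epsilon_s=\delta x_2/100$. It is enough to hold the middle probe within $2\times10^{-3}f_c$ of its resonance.

**Sensing noises**

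The probes raise the PDH shot noise by no more than about $(1+3P_p/P_{\rm det})^{1/2}$, or 1.5%. The reflection detector adds to each quadrature of $w_p$ a shot noise

$$
\sqrt{\frac{h\nu P_{\rm det}}{P_pP_+}}=2.8\times10^{-8}/\sqrt{\rm Hz},
$$

where $P_+$ is the sideband power. The monitor adds a term of the same form, set by its pick-off power.

Below $f_c$, the reflection term alone makes $\theta^{(0)}$ about $\sqrt8\times2.8\times10^{-8}/\sqrt{\rm Hz}$ noisy in units of the half linewidth. This is 130 times the PDH noise of Ref. [2]. With $|\mathcal E|=10^{-2}$, two iterations reduce it to about 1% of the PDH noise.

At second order, noise in the fitted parameters multiplies the laser noise. Equation (11) amplifies noise above $f_c$, so $\Gamma$, $C_1$ and $C_2$ should be smoothed in practice. Smoothing preserves the cancellation for variations inside its passband. For a 10 Hz passband, the noise above gives $\sigma_0$ of order $2\times10^{-7}$. We have not carried out a full second-order analysis.

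**Radiation pressure**

A probe stores the power $t_i^2P_p/[(1-R)^2(1+x^2)]$. Each outer probe therefore acts as an optical spring of magnitude

$$
K=\frac{4\pi t_i^2P_p}{\lambda c\,(1-R)^3}=0.014\ {\rm N/m}.
$$

It converts a fraction $2K/[m_t(2\pi f)^2]$ of the residual detuning into real mirror motion, which Eq. (3) retains as a length signal. This fraction is $2.4\times10^{-3}$ at 0.1 Hz. The two outer springs have opposite signs, and a net imbalance of 0.5% leaves $1.2\times10^{-5}$. Together with Eq. (22), the total is $8\times10^{-5}$, within the $10^{-4}$ target.

**Unmodeled modes**

With only three probes, a higher-order mode carrying a power fraction $\zeta$ is an error source. As an order-of-magnitude estimate, it changes the response by $\zeta(1-R)^2$ when far from resonance and by $\zeta$ when close to it. The former is $6\times10^{-5}$ for $\zeta=1\%$. Its constant part is an ordinary transfer function error of the kind treated in Ref. [5]. Its varying part calls for Result 3.

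### B. Implications for the space gravitational wave antenna and future prospect

Table I compares the three subtractions.

**Table I.** Comparison of the subtraction schemes. The last column refers to the model of Sec. III.

| | Demonstration [4] | Null channel [5] | This work |
|---|---|---|---|
| Evidence | Experiment | Analysis and simulation | Derivation |
| Cavity response | Linear, constant | Linear, constant over 1000 s | Nonlinear, time varying |
| Residual from gain variation | $\delta a/a$ | $\delta a/a$ within the record | 0 |
| Residual from detuning | $(\delta\nu/f_c)^2$ | $(\delta\nu/f_c)^2$ | 0 |
| Additional optics | None | None | Probes and input monitor |

With a constant linear model, a ratio of $10^4$ requires the optical gain to stay within $10^{-4}$ of its calibrated value. That is about 80 times steadier than in Ref. [4]. The proposal also restricts the detuning to $\pm0.2$ Hz [2]. Here the optical gain need not be calibrated or steady, and the guaranteed detuning range is about $\pm3.7$ Hz. The accuracy requirement moves to relative electronic gains and to ranging.

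We stress that 188 remains the best measured ratio known to us. The values inserted in Eq. (22) are requirements and have not been demonstrated. Path noise between the back-link and the mirrors is outside our scope, as is clock noise, which is treated in Ref. [13].

A direct test would add probes on other longitudinal modes of the tabletop cavities and modulate the loss deliberately. The linear residual should grow with this modulation, while that of Eq. (16) should not.

## VI. CONCLUSION

We have derived a frequency noise subtraction for the BLFPI that needs no calibration of the finesse or the optical gain. Three probe tones determine the round-trip phase exactly, so the residuals from parameter variation and PDH nonlinearity both vanish. For a single-mode cavity, the first-order sensing noise converges to that of an ideal PDH readout. The cancellation extends to $M$ modes with $2M+1$ probes under the conditions of Result 3. In our first-order budget, a reduction ratio above $10^4$ requires relative gains and probe detunings accurate to about $2\times10^{-5}$. Experimental verification is the next step.

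## References

[1] S. Kawamura *et al.*, Prog. Theor. Exp. Phys. **2021**, 05A105 (2021).

[2] K. Izumi and M.-K. Fujimoto, "A back-linked Fabry-Perot interferometer for space-borne gravitational wave observations," arXiv:2011.05483.

[3] R. W. P. Drever *et al.*, Appl. Phys. B **31**, 97 (1983).

[4] R. Sugimoto, Y. Okuma, K. Nagano, K. Komori, and K. Izumi, "Experimental Demonstration of Back-Linked Fabry–Perot Interferometer for the Space Gravitational Wave Antenna," arXiv:2404.01764.

[5] Y. Okuma, S. Iwaguchi, R. Sugimoto, Y. Enomoto, and K. Izumi, "Accurate calibration method of the Back-linked Fabry Perot interferometer using null channel for space-based gravitational wave antenna," arXiv:2611.14788.

[6] D. Tuyenbayev *et al.*, "Improving LIGO calibration accuracy by tracking and compensating for slow temporal variations," arXiv:1608.05134.

[7] P. J. Petersan and S. M. Anlage, "Measurement of Resonant Frequency and Quality Factor of Microwave Resonators: Comparison of Methods," arXiv:cond-mat/9805365.

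[8] "Efficient mapping and tracking the properties of micromechanical resonators using phase-lock loops with closely-spaced frequencies," arXiv:2512.07427.

[9] I. Adisa *et al.*, "Robust cavity metrology beyond the limits of Pound-Drever-Hall," arXiv:2608.21512.

[10] V. Ziemann, "Simulations of real-time system identification for superconducting cavities with a recursive least-squares algorithm," arXiv:2309.01653.

[11] E. C. Levy, IRE Trans. Autom. Control **AC-4**, 37 (1959).

[12] M. Tinto and J. W. Armstrong, Phys. Rev. D **59**, 102003 (1999).

[13] Y. Enomoto, S. Shibai, and K. Izumi, "Clock Noise Cancellation in Heterodyne Links between Optical Cavities for Space-Borne Gravitational-Wave Telescopes," arXiv:2604.17766.

[14] R. G. DeVoe and R. G. Brewer, Phys. Rev. A **30**, 2827 (1984).
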